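\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Id{\mathrm{Id}}
\def\DD{\mathcal{D}}
\def\FF{\mathcal{F}}
\def\VV{\mathcal{V}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp regularization of the random matrix norm]{Sharp regularization of the random matrix norm by deleting rows and columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an $n\times n$ matrix with independent mean zero entries of variance at most one. We prove that zeroing out its $\eps n$ rows and $\eps n$ columns of largest $L_2$-norm leaves, with high probability, a matrix of operator norm at most $(2+o(1))\sqrt{c_\eps n}$, where $c_\eps=1/\ln\frac1{1-\eps}\le 1/\eps$. The constant is optimal for every $\eps\le1/2$. If the failure probability is required to be $n^{-r}$, the bound grows by a factor of order $r^{1/4}$, which is also optimal.

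More generally, every submatrix of $A$ has norm at most $(1+o(1))(R_1+R_2)$, where $R_1,R_2\ge\sqrt n$ bound the norms of the rows and columns of $A$ that meet it. This proves a conjecture of Rebrova, with the sharp constant. The proof reveals the entries one at a time and follows the inverse of a weighted Bethe Hessian.
\end{abstract}

\maketitle

\section{Introduction}

Which part of a heavy-tailed random matrix is responsible for its large norm? Let $A$ be an $n\times n$ matrix with i.i.d.\ entries of mean zero and unit variance. If the fourth moment is finite, then $\|A\|=(2+o(1))\sqrt n$ \cite{YBK}. Otherwise $\|A\|/\sqrt n$ is unbounded \cite{BSY}. One obstruction is evident, since $\|A\|$ is at least the $L_2$-norm of each row and column. Seginer \cite{Seg} showed that, in expectation and up to a constant factor, there is no other. So one may hope to restore the order $\sqrt n$ by deleting the heavy rows and columns. Seginer's theorem does not give this, because the deletion destroys independence.

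For sparse random graphs the hope was confirmed by Feige and Ofek \cite{FO} and by Le, Levina and Vershynin \cite{LLV}. For general i.i.d.\ entries, Rebrova and Vershynin \cite{RV} proved that zeroing out some $\eps n\times\eps n$ submatrix reduces the norm to $O_\eps(\sqrt n)$. Rebrova \cite{Reb} then analyzed the deletion of the $\eps n$ heaviest rows and columns. For symmetrically distributed i.i.d.\ entries and large $n$, she bounded the norm of what remains by
\begin{equation}\label{old}
Cr\sqrt{\eps^{-1}\ln(\eps^{-1})\cdot n\ln\ln n}\qquad\text{with probability }1-n^{0.1-r}.
\end{equation}
She conjectured that deleting the rows and columns whose norms exceed a constant multiple of their expectation gives $O(\sqrt n)$, with no symmetry assumption. Later, Jain, Sah and Sawhney \cite{JSS} obtained the bound $C\sqrt{n/\eps}$ for i.i.d.\ entries, with exponentially high probability. Their polynomial time algorithm selects an $\eps n\times \eps n$ submatrix by reweighting and Grothendieck--Pietsch factorization. It does not address deletion by norms, and to our knowledge the conjecture has remained open.

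\bigskip

We prove the conjecture and find the exact constant. Throughout, $A$ is a real $n\times n$ matrix such that
\begin{equation}\label{model}
\text{the entries $A_{ij}$ are independent},\qquad \E A_{ij}=0,\qquad \E A_{ij}^2\le1 .
\end{equation}
The law of $A_{ij}$ may depend on $i$, $j$ and $n$.

\begin{theorem}[Sharp constructive regularization]\label{main}
Let $A$ satisfy \eqref{model}, let $\eps\in(0,1/2]$, and put $c_\eps=1/\ln\frac1{1-\eps}$. Let $\tilde A$ be obtained by zeroing out the $\lfloor\eps n\rfloor$ rows and $\lfloor\eps n\rfloor$ columns of $A$ with the largest $L_2$-norms, ties being broken arbitrarily.
\begin{enumerate}
\item[(a)] For $\delta>0$ and $n\ge n_0(\eps,\delta)$, with probability at least $1-2n^{-1/6}$,
$$\|\tilde A\|\le(2+\delta)\sqrt{c_\eps n}.$$
\item[(b)] For all $n$ and $1\le r\le n$, with probability at least $1-n^{-r}-2e^{-\eps n/6}$,
$$\|\tilde A\|\le Cr^{1/4}\sqrt{c_\eps n},$$
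where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

Note that $1/(2\eps)\le c_\eps\le1/\eps$. Thus part (b) removes both logarithms from \eqref{old} and replaces $r$ by $r^{1/4}$, under weaker assumptions. Neither the constant in (a) nor the power of $r$ in (b) can be improved, even in the model of \cite{Reb}.

\begin{proposition}[Optimality]\label{optimal}
Fix $\eps\in(0,1/2]$, $\delta>0$ and an integer $k\ge1$. For each statement below there are matrices with i.i.d.\ symmetric entries of unit variance, with law depending on $n$, for which it holds.
\begin{enumerate}
\item[(a)] $\|\tilde A\|\ge(2-\delta)\sqrt{c_\eps n}$ with probability tending to $1$.
\item[(b)] $\|\tilde A\|\ge\frac13\sqrt{kc_\eps n}$ with probability at least $c(k,\eps)\,n^{-k^2}$ for all large $n$, where $c(k,\eps)>0$.
\end{enumerate}
\end{proposition}

Theorem~\ref{main} follows from a bound that covers all submatrices at once. For $I,J\subset[n]$, let $A_{I\times J}$ be the matrix $A$ with the entries outside $I\times J$ set to zero. We say that $(I,J)$ is \emph{$(R_1,R_2)$-light} if $\|row_i(A)\|_2\le R_1$ for all $i\in I$ and $\|col_j(A)\|_2\le R_2$ for all $j\in J$.

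\begin{theorem}[Norms of all submatrices]\label{all}
Let $A$ satisfy \eqref{model}.
\begin{enumerate}
\item[(a)] Let $\delta\in(0,1)$ and $n\ge n_0(\delta)$. With probability at least $1-n^{-1/6}$,
$$\|A_{I\times J}\|\le(1+\delta)(R_1+R_2)$$
for all $R_1,R_2>0$ with $R_1R_2\ge n$ and all $(R_1,R_2)$-light pairs $(I,J)$. If the entries are symmetrically distributed, the condition $R_1R_2\ge n$ can be relaxed to $R_1R_2\ge\delta n$.
\item[(b)] Let $R\ge\sqrt n$ and $1\le r\le n$. With probability at least $1-n^{-r}$, every $(R,R)$-light pair satisfies $\|A_{I\times J}\|\le Cr^{1/4}R$, where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

\begin{remark}
The expected $L_2$-norm of a row or column is at most $\sqrt n$. So, for $K\ge1$, zeroing out the rows and columns whose norms are at least $K$ times their expectation leaves norm at most $(2K+o(1))\sqrt n$ with probability $1-o(1)$. This is the conjecture of \cite[Section~6]{Reb}. Taking $I=J=[n]$ in (a) gives a high probability bound of Seginer's type for $A$ itself.
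\end{remark}

When the law of the entries does not depend on $n$, the dependence on $\eps$ disappears, and the classical asymptotics return under two moments.

\begin{corollary}\label{fixedlaw}
Let the entries of $A$ be independent copies of a fixed random variable with mean zero and unit variance. For fixed $\eps$, we have $\|\tilde A\|\le(2+o(1))\sqrt n$ with probability $1-o(1)$. If $\eps=\eps_n\to0$ slowly enough, then $\|\tilde A\|/\sqrt n\to2$ in probability.
\end{corollary}

The main step is a quadratic form inequality for the whole matrix, before any deletion. For a suitably normalized symmetric random matrix $X$ we show that
\begin{equation}\label{idea}
X\preceq(1+o(1))\big(\Id+D(X)\big),\qquad D(X):=\diag\Big(\sum_jX_{ij}^2\Big)_i .
\end{equation}
This inequality can be restricted to any set of coordinates, however that set depends on $X$.

We derive \eqref{idea} from positivity of a weighted Bethe Hessian \cite{WF,SKZ}. This route to norm bounds is known; see Fan and Montanari \cite{FM} and Benaych-Georges, Bordenave and Knowles \cite{BBK}. It yields the constant $2+o(1)$ for the bounded degree part of sparse graphs of large average degree \cite{LMRW,EZ}. Mohanty and Rajaraman \cite{MR} used it to bound the norm of a Wigner matrix by its row norms under weak moment assumptions, up to a constant depending on the failure probability. In these works positivity comes from the spectral radius of the non-backtracking matrix, through the Ihara--Bass formula.

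We prove positivity directly. We insert the entries in random order and follow the inverse of the Bethe Hessian, whose diagonal turns out to be almost a supermartingale. Adding small multiples of the identity to keep a resolvent under control is an idea from the barrier method of Batson, Spielman and Srivastava \cite{BSS}, which was applied to random matrices in \cite{SV,CT}.

\subsection{Notation and outline}
We write $[n]=\{1,\dots,n\}$ and $x_+=\max(x,0)$. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{HS}$. For symmetric matrices, $\preceq$ and $\prec$ denote the positive semidefinite and positive definite orders. The letter $e=\{i,j\}$ stands for an unordered pair of distinct indices. Constants $C$ may change from line to line; they are absolute, except in Section~\ref{central}, where they depend on the parameters $L$ and $\delta$.

Section~\ref{aux} contains elementary facts about the Bethe Hessian. Section~\ref{central} proves the central Proposition~\ref{positive}, and Section~\ref{tails} amplifies its probability bound. Theorems~\ref{main} and~\ref{all} and Corollary~\ref{fixedlaw} are proved in Section~\ref{conclusion}, and Proposition~\ref{optimal} in Section~\ref{examples}. Section~\ref{discussion} discusses extensions and limitations.

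\section{Auxiliary results for the Bethe Hessian}\label{aux}

For a pair $e=\{i,j\}\subset[N]$ and $|w|<1$, define a symmetric $N\times N$ matrix $\Delta_e(w)$ by
$$
\langle\Delta_e(w)x,x\rangle=\frac{w^2(x_i^2+x_j^2)-2wx_ix_j}{1-w^2}.
$$
The \emph{Bethe Hessian} with weights $(w_e)$ is $\Id+\sum_e\Delta_e(w_e)$. Since $x_i^2+\langle\Delta_e(w)x,x\rangle=(x_i-wx_j)^2/(1-w^2)$, we have
\begin{equation}\label{minbound}
-\langle\Delta_e(w)x,x\rangle\le\min(x_i^2,x_j^2).
\end{equation}

\subsection{Bounded centered weights}
The next lemma takes the place of both truncation and the symmetry assumption.

\begin{lemma}\label{centering}
Let $X$ be a symmetric $N\times N$ matrix with zero diagonal, whose entries $X_e$ above the diagonal are independent and centered, with variances $v_e\le1/2$. There are independent weights $w_e$ and a deterministic symmetric matrix $M=(m_{ij})$ with zero diagonal such that
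$$\E w_e=0,\qquad|w_e|\le1/2,\qquad\E w_e^2\le2v_e,\qquad|m_e|\le\tfrac23v_e,$$
and, with $\mu=\max_i\sum_jm_{ij}^2$, for every $\theta>0$
\begin{equation}\label{comparison}
X\preceq M+(1+\theta)D(X)+(1+\theta^{-1})\mu\,\Id-\sum_e\Delta_e(w_e).
\end{equation}
If the entries are symmetrically distributed, one can take $M=0$.
\end{lemma}

\begin{proof}
Let $\omega(h)=h/(1+h^2)$. Then $|\omega(h)|\le\min(|h|,1/2)$ and $|\omega(h)-h|\le h^2/2$. The continuous function $g(m)=\E\omega(X_e-m)$ therefore satisfies $|g(m)+m|\le(v_e+m^2)/2$. This gives $g(\frac23v_e)\le0\le g(-\frac23v_e)$, so $g$ has a zero $m_e$ with $|m_e|\le\frac23v_e$. In the symmetric case $g(0)=0$. Put $w_e=\omega(X_e-m_e)$; then $\E w_e^2\le v_e+m_e^2\le2v_e$.

Next, for every real $h$,
$$\langle\Delta_e(\omega(h))x,x\rangle\le h^2(x_i^2+x_j^2)-2hx_ix_j.$$
Indeed, both forms are diagonal in the basis $(1,\pm1)/\sqrt2$ of the $(x_i,x_j)$-plane. The eigenvalues of the right side minus the left side are
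$$h^2\mp h\pm\frac h{1\pm h+h^2}=\frac{h^4}{1\pm h+h^2}\ge0.$$
Summing over $e$ with $h=X_e-m_e$ gives $\sum_e\Delta_e(w_e)\preceq D(X-M)-(X-M)$. Finally, $D(X-M)\preceq(1+\theta)D(X)+(1+\theta^{-1})\mu\,\Id$.
\end{proof}

\subsection{Inserting one edge}
Let $H\succ0$ have columns $h_1,\dots,h_N$. Put
$$u_i=(H_{ii}-1)_+,\qquad\alpha_{ij}=u_i+|H_{ij}|\quad(i\ne j),$$
and for $e=\{i,j\}$ define
\begin{equation}\label{update}
H^{e,w}=H+w\,(h_ih_j^T+h_jh_i^T)+3w^2\,(\alpha_{ji}h_ih_i^T+\alpha_{ij}h_jh_j^T).
\end{equation}
For centered $w$ the linear term has mean zero. The quadratic term is small when $H_{ij}$ is small and $H_{ii},H_{jj}$ do not exceed $1$ by much.

\begin{lemma}\label{oneedge}
If $|w|<1$ and $w^2\alpha_{ij}\alpha_{ji}\le1/3$, then $H^{e,w}\succ0$ and
$$(H^{e,w})^{-1}\preceq H^{-1}+\Delta_e(w).$$
\end{lemma}

\begin{proof}
We may assume $w\ne0$. Let $U$ be the $N\times2$ matrix whose columns are the $i$-th and $j$-th coordinate vectors, and set
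$$\Gamma=\begin{pmatrix}0&1/w\\1/w&0\end{pmatrix},\qquad B=U^THU-\Id,\qquad\bar B=\diag(\alpha_{ij},\alpha_{ji}).$$
Then $\Delta_e(w)=-U(\Id+\Gamma)^{-1}U^T$ and $-\Id\preceq B\preceq\bar B$.

Both $\Gamma-\bar B$ and $\Gamma+\Id$ have negative determinant. If $-\Id\preceq Y\preceq\bar B$, then $\Gamma-Y$ lies between them, so it has one positive and one negative eigenvalue and is invertible. Take $Y=\theta U^THU-\Id$ with $0<\theta\le1$. By the Woodbury identity, $(\theta H)^{-1}+\Delta_e(w)$ is invertible for all such $\theta$. It is positive definite for small $\theta$, hence also for $\theta=1$, and
$$\big(H^{-1}+\Delta_e(w)\big)^{-1}=H+HU(\Gamma-B)^{-1}U^TH.$$

Along the segment from $Y=B$ to $Y=\bar B$, the derivative of $(\Gamma-Y)^{-1}$ is $(\Gamma-Y)^{-1}(\bar B-B)(\Gamma-Y)^{-1}\succeq0$. With $\rho=|w|\sqrt{\alpha_{ij}\alpha_{ji}}\le1/\sqrt3$ and $\Lambda=\diag(\alpha_{ji},\alpha_{ij})$, we get
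$$(\Gamma-B)^{-1}\preceq(\Gamma-\bar B)^{-1}=\frac{w^2(\Gamma+\Lambda)}{1-\rho^2}\preceq w^2\Gamma+\frac{w^2\Lambda}{1-\rho}\preceq w^2\Gamma+3w^2\Lambda.$$
The middle inequality uses $\rho\Gamma\preceq\Lambda$, which holds because $\Lambda-\rho\Gamma$ has non-negative diagonal and zero determinant. Thus $0\prec(H^{-1}+\Delta_e(w))^{-1}\preceq H^{e,w}$, and we invert.
\end{proof}

\section{From one edge to the whole matrix}\label{central}

In this section we show that a Bethe Hessian with centered weights is almost positive. The constant $L$ below is arbitrary.

\begin{proposition}\label{positive}
Let $L\ge1$, $\delta\in(0,1]$ and $N\ge N_0(L,\delta)$. Let $w_e$, $e\subset[N]$, be independent with
$$\E w_e=0,\qquad|w_e|\le1/2,\qquad\E w_e^2\le L/N.$$
Let $P\succeq\frac13\Id$ be deterministic, with $(P^{-1})_{aa}\le1$ for all $a$. Then with probability at least $1-N^{-1/5}$,
$$P+\delta\,\Id+\sum_e\Delta_e(w_e)\succ0.$$
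\end{proposition}

Fix $K=4/\delta$, $\kappa=\frac34(1.05)^2<1$, and an integer $p\ge3$ such that
\begin{equation}\label{choicep}
6\kappa^{p-1}LK\le1/100.
\end{equation}
Put $\zeta=N^{-3/(4p)}\ge N^{-1/4}$. For a symmetric matrix $G$, define two potentials
$$Q(G)=\sum_a(G_{aa}-1)_+^p,\qquad Q^*(G)=\sum_a(G_{aa}-99)_+^p.$$
The first will show that few diagonal entries of the inverse are noticeably above $1$. The second will show that none is above $100$. Call $H$ \emph{admissible} if
$$H\succ0,\qquad\max_aH_{aa}\le100,\qquad Q(H)\le N^{1/4},\qquad\tr H^2\le KN.$$
For such $H$, write
$$S_a=\sum_bH_{ab}^2,\qquad\Theta=\sum_au_a^{p-1}S_a,\qquad\Theta^*=\sum_a(H_{aa}-99)_+^{p-1}S_a.$$
For a function $F$ on symmetric matrices, put
$$\DD F=\sum_e\big(\E F(H^{e,w_e})-F(H)\big)_+ .$$

\begin{lemma}\label{drift}
For every deterministic admissible $H$:
\begin{enumerate}
\item[(i)] $\DD\tr\le C\zeta N$ and $\sum_e\E(\tr H^{e,w_e}-\tr H)^2\le CN^{3/2}$;
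\item[(ii)] $\DD\|\cdot\|_{HS}^2\le CN+C\zeta\tr H^3$;
\item[(iii)] $\DD Q\le Q(H)/100+C\zeta\Theta+CN^{-1}\tr H^3$;
\item[(iv)] $\DD Q^*\le C\zeta\Theta^*+CN^{-1/2}\Theta$;
\item[(v)] $\sum_{e=\{i,j\}}\P\{w_e^2\alpha_{ij}\alpha_{ji}>1/3\}\le CN^{-1/2}\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Positivity gives $H_{ab}^2\le H_{aa}H_{bb}$, so $|H_{ab}|\le100$ and $\alpha_{ij}\le200$. We also have $S_a=(H^2)_{aa}\le\|H\|H_{aa}$ and, by the Cauchy--Schwarz inequality, $S_a^2\le H_{aa}(H^3)_{aa}$. Hence
\begin{equation}\label{facts}
\max_aS_a\le C\sqrt N,\qquad\sum_aS_a\le KN,\qquad\sum_aS_a^2\le100\tr H^3.
\end{equation}
By H\"older's inequality $\sum_ju_j\le\zeta N$, so for each $i$
\begin{equation}\label{alphasum}
\sum_{j\ne i}\alpha_{ji}\le\zeta N+\sqrt{NS_i}\le C\zeta N.
\end{equation}
Call an index $a$ \emph{high} if $H_{aa}>1.05$, and let $\chi_a$ be the indicator of this. Since $\chi_a\le(20u_a)^{p-1}$, and $S_a\ge1$ for high $a$,
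\begin{equation}\label{high}
\sum_a\chi_a\le\sum_a\chi_aS_a\le C\Theta.
\end{equation}
Below $e=\{i,j\}$, $w=w_e$ and $Z=H^{e,w}-H$.

\medskip
(i) We have $\tr Z=2w(H^2)_{ij}+3w^2(\alpha_{ji}S_i+\alpha_{ij}S_j)$. The first term is centered, so \eqref{facts} and \eqref{alphasum} give the first claim. The second follows from $(\tr Z)^2\le Cw^2(S_i^2+S_j^2)$ and $\sum_iS_i^2\le CN^{3/2}$.

\medskip
(ii) The increment is $2\tr(HZ)+\|Z\|_{HS}^2$, where
\begin{align*}
\E\tr(HZ)&=3\E w^2\,\big(\alpha_{ji}(H^3)_{ii}+\alpha_{ij}(H^3)_{jj}\big),\\
\|Z\|_{HS}^2&\le Cw^2\big(S_iS_j+\alpha_{ji}S_i^2+\alpha_{ij}S_j^2\big).
\end{align*}
Sum over $e$ and use \eqref{facts} and \eqref{alphasum}.

\medskip
For (iii) and (iv) we first estimate a single diagonal entry. Fix $a$, put $x=H_{aa}$, and write $Z_{aa}=y+z$, $z=z_1+z_2$, where
\begin{gather*}
y=2wH_{ai}H_{aj}+3w^2|H_{ij}|(H_{ai}^2+H_{aj}^2),\\
z_1=3w^2u_jH_{ai}^2,\qquad z_2=3w^2u_iH_{aj}^2.
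\end{gather*}
These quantities are bounded by an absolute constant, and
$$y^2+z_1z_2\le Cw^2\Pi,\qquad\Pi:=H_{ai}^2H_{aj}^2+H_{ij}^2H_{ai}^2+H_{ij}^2H_{aj}^2.$$
Note that $\Pi$ is symmetric in $a,i,j$. Let $\varphi(t)=(t-b)_+^p$ with $b\in\{1,99\}$, and let $s=(x+y-b)_+$. Young's inequality gives
$$\varphi(x+y+z)\le(s+z)^p\le s^p+Cs^{p-1}z+2z^p.$$
Since $p\ge3$ and all variables are bounded,
$$s^p\le\varphi(x)+\varphi'(x)y+Cy^2,\quad s^{p-1}\le C\varphi'(x)+Cy^2,\quad z^p\le z_1^p+z_2^p+Cz_1z_2.$$
Therefore
\begin{equation}\label{taylor}
\varphi(x+y+z)-\varphi(x)\le\varphi'(x)(y+Cz)+\varrho,\qquad\varrho:=Cw^2\Pi+2z_1^p+2z_2^p.
\end{equation}
The expectation of the first term on the right is at most
$$CN^{-1}\varphi'(x)(\alpha_{ji}H_{ai}^2+\alpha_{ij}H_{aj}^2).$$
By \eqref{alphasum}, the sum of this over $a$ and $e$ is at most $C\zeta\Theta$ if $b=1$, and at most $C\zeta\Theta^*$ if $b=99$. It remains to handle $\varrho$.

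\medskip
(iii) Let $b=1$. Since $\sum_{a,i,j}\Pi=3\sum_aS_a^2$, the terms $Cw^2\Pi$ contribute at most $CN^{-1}\tr H^3$. If neither $a$ nor $i$ is high, then $3w^2H_{ai}^2\le\kappa$. So in all cases
$$z_1^p\le3\kappa^{p-1}w^2H_{ai}^2u_j^p+C(\chi_a+\chi_i)w^2H_{ai}^2u_j.$$
Summing $z_1^p+z_2^p$ over unordered pairs amounts to summing $z_1^p$ over ordered pairs. By \eqref{choicep} and \eqref{high},
$$\sum_{a,e}\E(2z_1^p+2z_2^p)\le6\kappa^{p-1}\frac LN\,Q(H)\tr H^2+C\zeta\Theta\le\frac{Q(H)}{100}+C\zeta\Theta.$$

\medskip
(iv) Let $b=99$. We claim that in \eqref{taylor} we may replace $\varrho$ by
$$\varrho^*=Cw^2\Big[(\chi_a+\chi_i+\chi_j)\Pi+(\chi_a+\chi_i)u_j^pH_{ai}^2+(\chi_a+\chi_j)u_i^pH_{aj}^2\Big].$$
If $a$ is high, or if both $i$ and $j$ are high, then $\varrho\le\varrho^*$ for a suitable $C$. Otherwise $\varphi(x)=\varphi'(x)=0$ and
$$z\le\tfrac34H_{aa}(u_jH_{ii}+u_iH_{jj})\le\tfrac34\cdot1.05\,(99\cdot1.05+0.05\cdot100)<90.$$
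So the left side of \eqref{taylor} vanishes unless $y>7$. If none of $a,i,j$ is high, then $y\le1.05^2+\frac32\cdot1.05^3<3$. Hence $y>7$ forces $i$ or $j$ to be high, and then the left side is at most $C\le Cy^2\le\varrho^*$. This proves the claim.

For fixed $a$ we have $\sum_{i,j}\Pi\le3S_a\max_iS_i$. The symmetry of $\Pi$, \eqref{facts} and \eqref{high} now give
$$\sum_{a,e}\E\varrho^*\le CN^{-1}\big(\sqrt N+Q(H)\big)\Theta\le CN^{-1/2}\Theta.$$

\medskip
(v) Suppose that $w^2\alpha_{ij}\alpha_{ji}>1/3$. Then $w^2>1/(3\cdot200^2)$, an event of probability at most $C/N$. Also $\alpha_{ij}\alpha_{ji}>4/3$, so both factors are at least $1/150$. One of the indices, say $i$, is high, since otherwise both factors are at most $1.1$. From $\alpha_{ji}\ge1/150$ we get $1\le C\chi_i(u_j^p+H_{ij}^2)$. So the sum in (v) is at most $CN^{-1}\sum_i\chi_i(Q(H)+S_i)$, and \eqref{high} finishes the proof.
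\end{proof}

\subsection{Proof of Proposition~\ref{positive}}\

\textbf{Step 1. The process.}
List the $T=\binom N2$ pairs in a uniformly random order $e_1,\dots,e_T$, independent of the weights. Let $\FF_t$ be generated by the first $t$ pairs and their weights, and let $\E_t$ be the conditional expectation given $\FF_t$. Put
$$k_t=T-t+1,\qquad\ell=\sum_{t=1}^T\frac1{k_t}\le3\ln N,\qquad\eta=\frac\delta{2\ell}.$$
Start from $G_0=P^{-1}$. Given $G_{t-1}\succ0$, let $s_t$ be the least $s\ge\eta/k_t$ such that $\tr(G_{t-1}^{-1}+s\,\Id)^{-2}\le KN$, and set
$$H_t=(G_{t-1}^{-1}+s_t\Id)^{-1},\qquad G_t=H_t^{e_t,w_{e_t}}.$$
We stop at the first time $\tau$ at which one of the following occurs, with $\tau=\infty$ if none does:
\begin{enumerate}
\item[(A)] the condition $w^2\alpha_{ij}\alpha_{ji}\le1/3$ fails for $H_t$, $e_t$ and $w_{e_t}$;
\item[(B)] $\max_a(G_t)_{aa}>100$;
\item[(C)] $Q(G_t)>N^{1/4}$.
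\end{enumerate}
Write $\bar\tau=\min(\tau,T)$. By Lemma~\ref{oneedge}, $G_t\succ0$ for $t<\tau$, so the process is well defined up to time $\bar\tau$. On the event $\{t\le\tau\}\in\FF_{t-1}$, the matrix $H_t\preceq G_{t-1}$ is admissible and $\FF_{t-1}$-measurable. If $\tau=\infty$, Lemma~\ref{oneedge} gives
\begin{equation}\label{invariant}
0\prec G_T^{-1}\preceq P+\sum_e\Delta_e(w_e)+\Big(\sum_ts_t\Big)\Id.
\end{equation}
So it suffices to show that $\tau=\infty$ and $\sum_ts_t\le\delta$ with the required probability.

\bigskip
\textbf{Step 2. The shift absorbs the drift.}
Work on $\{t\le\tau\}$, and let $\Theta_t,\Theta_t^*$ be the quantities associated with $H_t$. The matrices $G_{t-1}$ and $H_t$ commute, and $G_{t-1}-H_t=s_tG_{t-1}H_t\succeq s_tH_t^2$. Together with convexity of $t\mapsto t_+^p$, this gives
\begin{equation}\label{shift}
\begin{aligned}
\tr G_{t-1}-\tr H_t&\ge s_t\tr H_t^2,&\quad Q(G_{t-1})-Q(H_t)&\ge ps_t\Theta_t,\\
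\tr G_{t-1}^2-\tr H_t^2&\ge2s_t\tr H_t^3,&Q^*(G_{t-1})-Q^*(H_t)&\ge ps_t\Theta_t^*.
\end{aligned}
\end{equation}
Given $\FF_{t-1}$, the pair $e_t$ is uniform among the $k_t$ unused pairs, and the unused weights have their original laws. Thus $\E_{t-1}F(G_t)\le F(H_t)+\DD F/k_t$, with $\DD F$ computed at $H_t$. Recall that $s_t\ge\eta/k_t$, and note that $\zeta/\eta\to0$ as $N\to\infty$. For large $N$, Lemma~\ref{drift} and \eqref{shift} yield
\begin{align}
\E_{t-1}\tr G_t^2&\le\tr G_{t-1}^2+\frac{CN-\eta\tr H_t^3}{k_t},\label{d1}\\
\E_{t-1}Q(G_t)&\le\Big(1+\frac1{100k_t}\Big)Q(G_{t-1})+\frac{CN^{-1}\tr H_t^3-\eta\Theta_t}{k_t},\label{d2}\\
\E_{t-1}Q^*(G_t)&\le Q^*(G_{t-1})+\frac{CN^{-1/2}\Theta_t}{k_t}.\label{d3}
\end{align}

\bigskip
\textbf{Step 3. The process does not stop.}
Initially $\tr G_0\le N$, $\tr G_0^2\le3N$ and $Q(G_0)=Q^*(G_0)=0$. Summing \eqref{d1} up to time $\bar\tau$ gives
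$$\E\sum_{t\le\bar\tau}\frac{\tr H_t^3}{k_t}\le\frac{3N+CN\ell}\eta\le CN\ln^2N.$$
Next we iterate \eqref{d2}. The product of the factors $1+1/(100k_t)$ is at most $e^{\ell/100}\le N^{0.03}$, so
$$\E Q(G_{\bar\tau})+\eta\E\sum_{t\le\bar\tau}\frac{\Theta_t}{k_t}\le CN^{0.03}\ln^2N.$$
By Markov's inequality, (C) occurs with probability at most $CN^{-0.22}\ln^2N$. Event (B) implies $Q^*(G_{\bar\tau})\ge1$. So by \eqref{d3} and Lemma~\ref{drift}(v), the probability that (A) or (B) occurs is at most
$$CN^{-1/2}\E\sum_{t\le\bar\tau}\frac{\Theta_t}{k_t}\le CN^{-0.47}\ln^3N.$$

\bigskip
\textbf{Step 4. The total shift.}
Let $\xi_t=\tr G_t-\tr H_t$. By Lemma~\ref{drift}(i), $\sum_{t\le\bar\tau}\E_{t-1}\xi_t\le C\zeta N\ell\le N/2$, and the martingale sum $\sum_{t\le\bar\tau}(\xi_t-\E_{t-1}\xi_t)$ has variance at most $CN^{3/2}\ell$. By Chebyshev's inequality, $\sum_{t\le\bar\tau}\xi_t\le N$ outside an event of probability $CN^{-1/2}\ln N$. If moreover $\tau=\infty$, then \eqref{shift} gives
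$$0<\tr G_T\le2N-\sum_ts_t\tr H_t^2.$$
Whenever $s_t>\eta/k_t$, minimality of $s_t$ implies $\tr H_t^2=KN$. Therefore
$$\sum_ts_t\le\eta\ell+2/K=\delta.$$
For large $N$, the exceptional probabilities add up to less than $N^{-1/5}$. In view of \eqref{invariant}, Proposition~\ref{positive} is proved. \qed

\section{From high to very high probability}\label{tails}

We now lower the failure probability to $N^{-k^2}$ at the price of a factor $k$. The classical arguments of Ottaviani and Hoffmann-J{\o}rgensen (see \cite[Chapter~6]{LT}) alone would cost a factor $k^2$. We gain by applying them in the blocks of a random partition.

\begin{proposition}\label{tail}
Let $N$ be larger than an absolute constant, and let $1\le k\le\sqrt N$ be an integer. Let $w_e$ be independent and centered, with $|w_e|\le1/2$ and $\E w_e^2\le4k/N$. Then with probability at least $1-N^{-k^2}$,
$$-\sum_e\Delta_e(w_e)\preceq Ck\,\Id.$$
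\end{proposition}

\begin{proof}
Write $Y_e=-\Delta_e(w_e)$, $Y=\sum_eY_e$, and $Y(E)=\sum_{e\in E}Y_e$ for a set $E$ of pairs.

\medskip
\textbf{Step 1. One block.}
Let $E$ be a fixed set of pairs inside a set $V$ with $|V|\le20N/k$. Put $N'=\lceil20N/k\rceil\ge\sqrt N$, so that $\E w_e^2\le84/N'$. Apply Proposition~\ref{positive} in dimension $N'$, with $P=\Id$, $\delta=1$ and zero weights outside $E$. It gives
\begin{equation}\label{block}
\P\{\lambda_{\max}(Y(E))>2\}\le N^{-1/10}.
\end{equation}
For a fixed unit vector $x$ we have $|\langle Y_ex,x\rangle-2w_ex_ix_j|\le2w_e^2(x_i^2+x_j^2)$. For any $E'\subset E$ it follows that $\E|\langle Y(E')x,x\rangle|\le168+\sqrt{168/N'}\le200$. Hence $\langle Y(E')x,x\rangle\ge-400$ with probability at least $1/2$.

Add up the matrices $Y_e$, $e\in E$, in lexicographic order. Suppose that the top eigenvalue of a partial sum exceeds $402$, and let $x$ be a top eigenvector at the first such time. The remaining summands are independent of the past, so $\lambda_{\max}(Y(E))>2$ with conditional probability at least $1/2$. By \eqref{block}, such a time exists with probability at most $2N^{-1/10}$.

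At that time, close the current segment of the list and start a new sum. Repeat, and let $\nu(E)$ be the number of closed segments. The preceding bound applies to every tail of the list, so $\P\{\nu(E)\ge l\}\le(2N^{-1/10})^l$. For large $N$ this gives $\E N^{\nu(E)/20}\le2$. Since $Y_e\preceq\Id$ by \eqref{minbound}, the sum over each segment has top eigenvalue at most $403$. Thus
\begin{equation}\label{segments}
\langle Y(E)x,x\rangle\le403\,(\nu(E)+1)\sum_{i\in V}x_i^2\qquad\text{for all }x\in\R^N.
\end{equation}

\medskip
\textbf{Step 2. A fixed partition.}
Let $\VV=(V_1,\dots,V_k)$ be a partition of $[N]$ with all $|V_s|\le10N/k$; empty classes are allowed. For $s\le t$, let $E_{st}$ consist of the pairs with one index in $V_s$ and the other in $V_t$. The variables $\nu(E_{st})$ are independent, so their sum $\nu(\VV)$ satisfies
\begin{equation}\label{fixedpartition}
\P\{\nu(\VV)\ge80k^2\}\le2^{k^2}N^{-4k^2}.
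\end{equation}

\medskip
\textbf{Step 3. A random partition.}
Fix a realization of the weights with $\lambda_{\max}(Y)>C_0k$, where $C_0=2+403\cdot20\cdot81$. Let $x$ be a top unit eigenvector. Obtain $x'$ by zeroing out the coordinates with $x_i^2>1/k$; there are fewer than $k$ of them. If $i$ is such a coordinate and $e=\{i,j\}$, then $\langle Y_ex,x\rangle\le x_j^2$ by \eqref{minbound}, and $\langle Y_ex',x'\rangle\ge-x_j^2/3$. Therefore $\langle Yx',x'\rangle>(C_0-2)k$.

Give the index $i$ the mass $\mu_i=(x_i')^2+1/N\le2/k$. The total mass is at most $2$. Call $\VV$ \emph{balanced} if every class has mass at most $10/k$. For balanced $\VV$ we have $|V_s|\le10N/k$, and \eqref{segments} gives
$$\langle Yx',x'\rangle\le403\,(\nu(\VV)+k^2)\cdot20/k.$$
So $\nu(\VV)\ge80k^2$ for every balanced $\VV$.

Now assign the indices to the $k$ classes independently and uniformly. We claim that the result is balanced with probability at least $\frac34k^{-k^2}$. Fewer than $k^2$ indices have $\mu_i>2/k^2$. Placing them one by one into the currently lightest class gives each class mass at most $4/k$, and the random assignment agrees with this placement with probability at least $k^{-k^2}$. The mass that the other indices bring to a given class has mean at most $2/k$ and variance at most $4/k^3$. It exceeds $6/k$ with probability at most $1/(4k)$, and the claim follows.

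By Fubini's theorem and \eqref{fixedpartition},
$$\tfrac34k^{-k^2}\,\P\{\lambda_{\max}(Y)>C_0k\}\le2^{k^2}N^{-4k^2}.$$
As $k\le\sqrt N$, this proves the proposition.
\end{proof}

\section{Conclusion: proofs of Theorems~\ref{main} and~\ref{all}}\label{conclusion}

We begin with the precise form of \eqref{idea}.

\begin{theorem}\label{operator}
Let $L\ge1$, $\theta\in(0,1)$ and $N\ge N_0(L,\theta)$. Let $X$ be a symmetric $N\times N$ matrix with zero diagonal and independent centered entries above the diagonal, with $\E X_{ij}^2\le L/N$. Assume that the variance matrix $\Sigma=(\E X_{ij}^2)$ satisfies $\|\Sigma\|\le1$, or that the entries are symmetrically distributed. Then with probability at least $1-N^{-1/5}$,
$$X\preceq(1+3\theta)\big(\Id+D(X)\big).$$
\end{theorem}

\begin{proof}
Take $M$ and $w_e$ from Lemma~\ref{centering}. Either $M=0$ or $\|M\|\le\frac23\|\Sigma\|\le\frac23$, and in both cases $\mu\le L^2/N$. Thus $P=(1+\theta)\Id-M\succeq\frac13\Id$. The Schur complement formula gives $1/(P^{-1})_{aa}\ge1+\theta-3\mu\ge1$ for large $N$. By Proposition~\ref{positive} with parameters $2L$ and $\theta$, with probability at least $1-N^{-1/5}$,
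$$M-\sum_e\Delta_e(w_e)\preceq(1+2\theta)\Id.$$
Substitute this into \eqref{comparison}, and note that $(1+\theta^{-1})\mu\le\theta$ for large $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{all}}
For $\lambda>0$, let $N=2n$ and
$$X_\lambda=\frac1\lambda\begin{pmatrix}0&A\\A^T&0\end{pmatrix}.$$
The entries of $X_\lambda$ have variance at most $\lambda^{-2}$, and its variance matrix has norm at most $n\lambda^{-2}$. The diagonal of $\lambda^2D(X_\lambda)$ lists the squared norms of the rows and columns of $A$.

\medskip
(a) Put $\theta=\delta/5$. Let $\lambda_0=\sqrt n$, or $\lambda_0=\sqrt{\delta n}$ in the symmetric case. Apply Theorem~\ref{operator}, with $L=2/\delta$, to each of the $O_\delta(\ln n)$ values $\lambda=\lambda_0(1+\theta)^q\le n^2$, $q=0,1,\dots$. By Markov's inequality, $\|A\|_{HS}\le n^2$ with probability at least $1-n^{-2}$. For large $n$, all these events hold together with probability at least $1-n^{-1/6}$.

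Let $(I,J)$ be $(R_1,R_2)$-light, with $\lambda_*=\sqrt{R_1R_2}\ge\lambda_0$. If $\lambda_*>n^2$, then $\|A_{I\times J}\|\le n^2\le R_1+R_2$. Otherwise, pick one of the above values with $\lambda\le\lambda_*\le(1+\theta)\lambda$. Let $u,v$ be unit vectors supported on $I$ and $J$. Testing the inequality for $X_\lambda$ on the vector $(tu,v/t)$ gives
$$2\langle u,Av\rangle\le(1+3\theta)\Big[t^2\Big(\lambda+\frac{R_1^2}\lambda\Big)+t^{-2}\Big(\lambda+\frac{R_2^2}\lambda\Big)\Big].$$
Replacing $\lambda$ by $\lambda_*$ costs a factor of at most $1+\theta$. Minimizing over $t>0$, we get
$$\|A_{I\times J}\|\le(1+\delta)\sqrt{\Big(\lambda_*+\frac{R_1^2}{\lambda_*}\Big)\Big(\lambda_*+\frac{R_2^2}{\lambda_*}\Big)}=(1+\delta)(R_1+R_2).$$

\medskip
(b) An $(R,R)$-light pair always satisfies $\|A_{I\times J}\|\le\sqrt nR$, so we may assume that $n$ is large. Let $k=\lceil\sqrt r\rceil\le\sqrt N$ and $\lambda=R/\sqrt k$. The entries of $X_\lambda$ have variance at most $k/n$. Lemma~\ref{centering} gives $\E w_e^2\le4k/N$, $\|M\|\le k$ and $\mu\le k^2/n\le2$. By Proposition~\ref{tail} and \eqref{comparison} with $\theta=1$, with probability at least $1-n^{-r}$,
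$$X_\lambda\preceq Ck\,\Id+2D(X_\lambda).$$
Testing on $(u,v)$ as above gives $\|A_{I\times J}\|\le Ck\lambda+2R^2/\lambda\le Cr^{1/4}R$. \qed

\subsection{Proof of Theorem~\ref{main}}
It remains to bound the norms of the surviving rows and columns. If at most $\eps n$ rows and at most $\eps n$ columns of $A$ have norm greater than $R$, then the surviving pair $(I,J)$ is $(R,R)$-light.

For (b), take $R^2=2n/\eps\le4c_\eps n$. By Markov's inequality, each row has norm greater than $R$ with probability at most $\eps/2$. The rows are independent, so Chernoff's inequality shows that more than $\eps n$ of them do with probability at most $e^{-\eps n/6}$. The same holds for the columns. Now apply Theorem~\ref{all}(b).

For (a), the same argument with $R^2=(1+\theta)n/\eps$ and Theorem~\ref{all}(a) gives the bound $(2+\delta)\sqrt{n/\eps}$. To replace $1/\eps$ by $c_\eps$, we use the following sharp form of Feige's inequality in place of Markov's. It is not needed anywhere else.

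\begin{theorem}[Fu, Han, Wang, Yan, Zhang and Zhou {\cite[Theorem~1.1]{FHW}}]
Let $Z_1,\dots,Z_n$ be independent non-negative random variables with $\E Z_j\le1$. Then $\P\{Z_1+\dots+Z_n<t\}\ge(1-1/t)^n$ for every $t\ge n+1$.
\end{theorem}

Fix $\theta>0$ and take $R^2=t=(1+\theta)c_\eps n$. Since $c_\eps\ge1/\ln2>1$, we have $t\ge n+1$ for large $n$. A given row or column has norm greater than $R$ with probability at most
$$1-(1-1/t)^n\longrightarrow1-(1-\eps)^{1/(1+\theta)}<\eps.$$
By Hoeffding's inequality, the surviving pair is $(R,R)$-light outside an event of probability exponentially small in $n$. Theorem~\ref{all}(a) gives $\|\tilde A\|\le2(1+\theta)R$, and we take $\theta$ small. \qed

\subsection{Proof of Corollary~\ref{fixedlaw}}
By the weak law of large numbers, there are $\theta_n\to0$ such that a given row or column has squared norm greater than $(1+\theta_n)n$ with probability at most $\theta_n^2$. With probability at least $1-2\theta_n$, at most $\theta_nn$ rows and at most $\theta_nn$ columns are of this kind. So the upper bound follows from Theorem~\ref{all}(a) whenever $\eps\ge\theta_n$.

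The matrix $A-\tilde A$ has rank at most $2\eps n$, so $\|\tilde A\|$ is at least the $(\lfloor2\eps n\rfloor+1)$-th largest singular value of $A$. By the Marchenko--Pastur law \cite[Chapter~3]{BS}, the empirical distribution of the singular values of $A/\sqrt n$ converges to the quarter-circle law on $[0,2]$. This gives the lower bound when $\eps\to0$. \qed

\section{Proof of Proposition~\ref{optimal}}\label{examples}

The idea is to use up the deletions on rows and columns that contain one large entry, and to hide a block of large norm among the lighter ones. Fix $\theta\in(0,1)$ and an integer $k\ge1$, and put
$$a^2=\frac{1-\theta}{1+\theta}\,c_\eps n,\qquad b^2=\frac{a^2}{k+2}.$$
Let each entry have absolute value $a$ with probability $(1-\theta)/a^2$, absolute value $b$ with probability $\theta/b^2$, and be zero otherwise, with a uniformly random sign. The variance is $1$, and both probabilities are constants divided by $n$.

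A given row contains an entry $\pm a$ with probability tending to $1-(1-\eps)^{1+\theta}>\eps$. So, with probability $1-o(1)$, more than $\eps n$ rows and more than $\eps n$ columns have norm at least $a$. On this event, every row and column of norm less than $a$ survives.

\medskip
(a) View $A$ as a weighted bipartite graph. Consider the rooted tree of depth $k$ in which every internal vertex has $k$ children. The number of connected components isomorphic to this tree, with all weights equal to $b$, has mean of order $n$ and variance $O(n)$, by the standard count of tree components \cite{ER}. So one exists with probability $1-o(1)$. Its rows and columns have norm at most $b\sqrt{k+1}<a$, and they survive. Testing its adjacency matrix on the vector equal to $k^{-d/2}$ at depth $d$ gives
$$\|\tilde A\|\ge\frac{2k\sqrt k}{k+1}\,b=2a\,\frac k{k+1}\sqrt{\frac k{k+2}}.$$
Take $k$ large and $\theta$ small, depending on $\delta$.

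\medskip
(b) Take $\theta=1/2$. With probability at least $c(k,\eps)n^{-k^2}$, the upper left $k\times k$ block has all entries equal to $b$, and the rest of these rows and columns is zero. This event is independent of the lower right $(n-k)\times(n-k)$ block. With probability $1-o(1)$, that block has an entry $\pm a$ in more than $\eps n$ rows and more than $\eps n$ columns. Then the upper left block survives, and $\|\tilde A\|\ge kb\ge\frac13\sqrt{kc_\eps n}$. \qed

\section{Discussion}\label{discussion}

\subsection*{The role of symmetry}
For symmetric entries, Theorem~\ref{all}(a) allows $R_1,R_2$ to be small compared with $\sqrt n$. For general entries this is impossible. Let $A_{ij}=\sqrt{n-1}$ with probability $1/n$, and $A_{ij}=-1/\sqrt{n-1}$ otherwise. About $n/e$ rows and $n/e$ columns have no positive entry. Their norms are close to $1$, but they span a constant block of norm about $\sqrt n/e$.

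\subsection*{Symmetric and rectangular matrices}
Let $W$ be a symmetric $n\times n$ matrix with zero diagonal and independent centered entries of variance at most $1$ above the diagonal, and let $R\ge\sqrt n$. Applying Theorem~\ref{operator} to $\pm W/R$ shows that zeroing out the rows and columns of norm greater than $R$ leaves norm at most $(2+o(1))R$ with high probability. For $m\times n$ matrices with $m/n$ bounded above and below, the proof of Theorem~\ref{all}(a) works with the condition $R_1R_2\ge\sqrt{mn}$.

\subsection*{What is not covered}
We have not optimized the exponent $1/6$ or tracked the rate at which $\delta$ may tend to zero. By Proposition~\ref{optimal}(b), deletion by norms cannot achieve the order $\sqrt{n/\eps}$ with exponentially high probability, so in this respect the algorithm of \cite{JSS} remains stronger; it also changes fewer entries. Finally, Theorem~\ref{all} measures rows and columns in $A$. It would be interesting to know whether its constant persists when they are measured in $A_{I\times J}$.

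\end{document}
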